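\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{procedure}[theorem]{Procedure}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\tdinv}{tdinv}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\att}{att}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\Pa}{\mathcal P}

\title{A Sliding Bijection for the Haglund--Morse--Zabrocki Commutation Relations}
\author{Claude}
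\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hicks conjectured that the commutation law of the Haglund--Morse--Zabrocki operators is realized by a bijection on parking functions that raises dinv by one, preserves ides, keeps every car on its diagonal, and satisfies two inclusions. She built the bijection when one part has size one, and Garsia, Hicks and Xin later proved the underlying identity of generating functions. We prove the whole conjecture with an explicit map, which slides one part of the parking function along another. The map works for rational parking functions of every slope. The inclusions express a positivity property of two-row Schur functions. We extend this property to all shapes, refining the Loehr--Warrington formula by diagonal word.
\end{abstract}

\section{Introduction}

We first give enough notation to state the results. Fix coprime positive integers $m$ and $n$; the classical case is $m=n=1$. A \textbf{parking function} of size $k$ is an array
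$$PF=\begin{bmatrix}r_1&r_2&\cdots&r_N\\ g_1&g_2&\cdots&g_N\end{bmatrix},\qquad N=kn,$$
subject to two conditions.
\begin{itemize}
\item The \textbf{diagonals} $g_i$ are nonnegative integers with $g_1=0$, $g_{i+1}\le g_i+m$ and $g_i\equiv m(i-1)\pmod n$.
\item The \textbf{cars} $r_i$ form a permutation of $1,\dots,N$, and $r_i<r_{i+1}$ whenever $g_{i+1}=g_i+m$.
\end{itemize}
The columns of the array are its \textbf{dominoes}. We write $\tau$ for the set of dominoes; in the classical case it carries the same information as the diagonal word. Put $\area(PF)=\sum\lfloor g_i/n\rfloor$. A car $r$ belongs to $\ides(PF)$ if $r+1$ is on a higher diagonal, or is on the same diagonal and further right. In the classical case
$$\dinv(PF)=\#\{i<j: g_i=g_j,\ r_i<r_j\}+\#\{i<j: g_i=g_j+1,\ r_i>r_j\},$$
and Section~\ref{sec:back} recalls the general definition. Cutting the array before each domino with $g_i=0$ leaves pieces of lengths $c_1n,\dots,c_\ell n$, and $c=[c_1,\dots,c_\ell]$ is the \textbf{composition} of $PF$. Let $\A_c$ be the set of parking functions of composition $c$, and $\A_c(\tau)$ the subset with domino set $\tau$. With $Q$ denoting Gessel's fundamental quasisymmetric function, set
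$$\C^\tau_c=\sum_{PF\in\A_c(\tau)}t^{\area(PF)}q^{\dinv(PF)}Q_{\ides(PF)}.$$
Given two possibly empty compositions $c'$ and $c''$, we abbreviate the subscript $[c',i,j,c'']$ to $i,j$.

The commutation law of the operators $C_a$ of Haglund, Morse and Zabrocki \cite{HMZ} led Hicks to the following statement \cite[Conjecture 1.2]{Hicks}.

\begin{conjecture}\label{conj}
Let $m=n=1$, let $c'$ and $c''$ be empty, and let $1\le b<a$. There is a bijection
$$f:\A_{b,a}\cup\A_{a-1,b+1}\longrightarrow\A_{a,b}\cup\A_{b+1,a-1}$$
such that
\begin{itemize}
\item[(i)] $f$ raises dinv by one;
\item[(ii)] $f$ preserves ides and the domino set;
\item[(iii)] $f(\A_{a-1,b+1})\subseteq\A_{a,b}$ and $f^{-1}(\A_{b+1,a-1})\subseteq\A_{b,a}$.
\end{itemize}
\end{conjecture}

Properties (i) and (ii) give the identity
\begin{equation}\label{eq:main}
\C^\tau_{a,b}-q\,\C^\tau_{a-1,b+1}=q\,\C^\tau_{b,a}-\C^\tau_{b+1,a-1},
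\end{equation}
and (iii) adds that both sides have nonnegative coefficients.

The main theorem of \cite{Hicks} constructs $f$ for $b=1$. The sum of \eqref{eq:main} over all $\tau$ follows from the compositional shuffle theorem of Carlsson and Mellit \cite{CM}, and for general $m,n$ from its extension by Mellit \cite{Mellit}. Closest to our work is that of Garsia, Hicks and Xin \cite{GHX}, whose functional equation gives \eqref{eq:main} for each $\tau$ when $m=n=1$. This shows that some bijection satisfies (i) and (ii). To our knowledge, both (iii) and an explicit construction have remained open for $b>1$. We prove the following.

\begin{theorem}\label{thm:main}
For all coprime $m,n$, all $c',c''$, and all $1\le b<a$, Procedure~\ref{proc:f} gives a bijection $f$ satisfying \textup{(i)}, \textup{(ii)} and \textup{(iii)}. In particular, Conjecture~\ref{conj} is true.
\end{theorem}

The proof is elementary and uses none of the theorems just mentioned.

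For $a\ge b+2$ one has $C_aC_b1-qC_{a-1}C_{b+1}1=(-q)^{3-a-b}s_{a-1,b+1}$, so (iii) concerns Schur functions with two rows. Our second theorem treats all shapes. Write $\adj(\lambda)=\sum_i\max(0,\lambda_i-i)$.

\begin{theorem}\label{thm:schur}
For all $m,n$ and $\tau$ there is a $\mathbb Q(q)$-linear map $L_\tau$ on the symmetric functions of degree $k$ with $L_\tau(C_{c_1}\cdots C_{c_\ell}1)=\C^\tau_c$ for every composition $c$ of $k$. For every partition $\lambda$ of $k$, the function $(-1)^{\adj(\lambda)}L_\tau(s_\lambda)$ has nonnegative coefficients: it enumerates the nested paths of shape $\lambda$ with domino set $\tau$, as in \eqref{eq:refined}.
\end{theorem}

For this theorem we do use \cite{CM}, together with the formula for $\nabla s_\lambda$ conjectured by Loehr and Warrington \cite{LW} and proved by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}. Kim and Oh \cite{KO1} gave a second proof of that formula.

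Several ingredients come from elsewhere. The treatment of consecutive cars on one diagonal, and the reduction to two parts, follow \cite{Hicks}. Exchanging the tails of two paths is the method of Lindstr\"om, Gessel and Viennot \cite{GV}. Our flip is modeled on the quantum matrix relations satisfied by paths in planar networks \cite{Casteels,CS}. Procedure~\ref{proc:f} is an instance of Gordon's complementary bijection principle \cite{Gordon}. In related work, Kim and Oh \cite{KO2} rewrite the rational shuffle theorem in terms of cyclic parking functions, and Hawkes \cite{Hawkes} uses the involution principle to build bijections on Dyck words that preserve content and dinv.

Section~\ref{sec:back} translates parking functions into words. Sections~\ref{sec:dinv}--\ref{sec:f} construct $f$, and the last two sections prove Theorem~\ref{thm:schur} and a Schur positivity result.

\section{Background}\label{sec:back}

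All congruences below are modulo $n$, and $\chi$ is the truth function.

\subsection{The Statistic dinv}

A domino $(r,g)$ placed in row $h$ is drawn as a north step in that row, with label $r$ and abscissa $(m(h-1)-g)/n$. Placing the $i$th domino of $PF$ in row $i$ gives a labeled lattice path from $(0,0)$ to $(km,kn)$.

\begin{definition}
A domino $(r,g)$ in row $h$ \textbf{attacks} a domino $(r',g')$ in row $h'$ if
$$0<g-g'<m,\quad\text{or}\quad g=g'\text{ and }h>h',\quad\text{or}\quad g=g'+m\text{ and }h\le h'.$$
Let $\att$ count the attacking pairs and $\tdinv$ those with $r>r'$. Let $\pdinv$ count the cells above the path with $-n<n\cdot\mathrm{arm}-m\cdot\mathrm{leg}\le m$, where arm and leg count the cells between the given cell and the path, to the east and to the south. Then
$$\dinv=\pdinv+\tdinv-\att.$$
\end{definition}

This is the statistic of \cite{BGLX}, where $\att$ is called maxtdinv. For $m=n=1$ it equals $\tdinv$, which is the formula of the introduction.

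\subsection{Parking Functions as Words}

Fix a set $\tau$ of dominoes with cars $1,\dots,N$. A \textbf{block} is a maximal interval of cars that lie on one diagonal. The \textbf{letter} of a domino $(r,g)$ is the number $g-r_0/(N+1)$, where $r_0$ is the least car in the block of $r$. So two dominoes have the same letter exactly when their cars share a block. If $(r,g)$ and $(r',g')$ have distinct letters $x$ and $x'$, then for any integer $p$
\begin{equation}\label{eq:compare}
x>x'+p\iff g>g'+p,\ \text{ or }\ g=g'+p\text{ and }r<r'.
\end{equation}
A letter on diagonal $0$ is a \textbf{root}. Roots lie in $(-1,0)$ and all other letters are positive. In particular, a root is less than $y+m$ for every letter $y$.

\begin{definition}
A \textbf{strand} of size $a$ is a word $u_1\cdots u_{an}$ in these letters such that $u_1$ is its only root, $u_{i+1}\le u_i+m$, and the diagonal of $u_i$ is congruent to $m(i-1)$.

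A \textbf{picture} is a finite collection of letters placed in rows, where a letter in row $h$ has diagonal congruent to $m(h-1)$. Write $h(x)$ for the row of $x$, and put
\begin{align*}
\inv={}&\#\{(x,y): x>y,\ h(x)<h(y),\ h(x)\equiv h(y)\}\\
&-\#\{(x,y): x>y+m,\ h(x)\le h(y),\ h(x)\equiv h(y)+1\}.
\end{align*}
A word is regarded as the picture with its $i$th letter in row $i$.
\end{definition}

Let $\pi$ denote a choice of linear order on each block. Let $e(\tau,\pi)$ be the number of pairs of cars in a common block with the smaller one first in $\pi$, plus the number of pairs of dominoes with $0<g-g'<m$ and $r>r'$.

Suppose that a picture has the multiset of letters of $\tau$, with equal letters in distinct rows. Restore the cars of each block from bottom to top in the order $\pi$. Sorting the pairs counted by $\inv$ according to \eqref{eq:compare} gives
\begin{equation}\label{eq:tdinv}
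\begin{split}
\inv+e(\tau,\pi)=\tdinv&+\#\{g>g',\ h<h',\ h\equiv h'\}\\
&-\#\{g\ge g'+m,\ h\le h',\ h\equiv h'+1\}.
\end{split}
\end{equation}
The last two terms count ordered pairs of dominoes and do not involve the cars.

\begin{lemma}\label{lem:words}
Record the word $w$ of letters of a parking function and the left to right order $\pi$ of each block. This identifies $\A_c(\tau)$ with the set of all pairs $(w,\pi)$ in which $w$ has the letters of $\tau$ and is a concatenation of strands of sizes $c_1,\dots,c_\ell$. The ides depends only on $\tau$ and $\pi$, and
$$\dinv(PF)=\inv(w)+e(\tau,\pi)+K,$$
where $K$ depends only on the multiset of diagonals. If $m=n=1$, then $K=0$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:compare} with $p=m$. For the second, if $r$ and $r+1$ lie on different diagonals then $\tau$ decides whether $r\in\ides$. Otherwise they share a block and $\pi$ decides.

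By \eqref{eq:tdinv}, $\dinv-\inv-e=\pdinv-J-\#\{(i,j):0<g_i-g_j<m\}$, where
$$J=\#\{i<j: i\equiv j,\ g_i\ge g_j\}-\#\{i<j: i\equiv j+1,\ g_i>g_j+m\}.$$
It remains to study $\pdinv-J$. A cell above the path in row $j$ lies over an east step between the north steps of rows $i-1$ and $i$, for some $2\le i\le j$. For fixed $i$ and $j$, the values of $n\cdot\mathrm{arm}-m\cdot\mathrm{leg}$ form a progression of difference $n$ that starts at $g_i-g_j$ and stops just before $g_{i-1}-g_j+m$. Put $\rho(x)=\max(0,\lfloor x/n\rfloor)$. The progression $x,x+n,\dots$ has $P(x)=\rho(m+n-x)-\rho(-x)$ terms in $(-n,m]$, so
$$\pdinv=\sum_{2\le i\le j}\bigl(P(g_i-g_j)-P(g_{i-1}-g_j+m)\bigr).$$
Since $g_1=0$ and $g_i-g_j\equiv m(i-j)$, this gives
$$\pdinv-J=\sum_j\bigl(P(0)-P(-g_j)\bigr)+\sum_{i<j}R(g_i-g_j),$$
where
$$R(x)=P(x)-P(x+m)-\chi(x\equiv0,\ x\ge0)+\chi(x\equiv m,\ x>m).$$
Apply the identity $\rho(y+n)+\chi(y\equiv0,\ y<0)=\rho(-y)+\lfloor y/n\rfloor+1$ with $y=m-x$ and with $y=-x$. We obtain
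\begin{align*}
R(x)={}&\bigl[\rho(x-m)+\rho(-x-m)-\rho(x)-\rho(-x)-\chi(x=0)\bigr]\\
&+\bigl[\lfloor (m-x)/n\rfloor-\lfloor -x/n\rfloor\bigr].
\end{align*}
The first bracket is even in $x$, so its sum over $i<j$ is symmetric in the $g_i$. The second depends only on $x$ modulo $n$, so its sum depends only on $N$. If $m=n=1$, then $R=0$ and $P(-g_j)=P(0)$.
\end{proof}

Consequently $\C^\tau_c=W(\tau)F^\tau_c$, where
$$F_c^\tau=\sum_w q^{\inv(w)},\qquad W(\tau)=\sum_\pi t^{\area}q^{e(\tau,\pi)+K}Q_{\ides},$$
and $w$ runs over the words in the lemma. (Take $K=0$ if no parking function has the diagonals of $\tau$.)

\begin{example}
In all our examples $m=n=1$ and the cars increase with the diagonal. Each diagonal is then one block, and we name its letter by the diagonal. The relation $x>y+m$ says that $x$ is at least two diagonals above $y$, and $\inv(w)$ counts the pairs $i<j$ with $w_i$ one diagonal above $w_j$. For instance, $\inv(01201)=2$.
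\end{example}

\subsection{Parking Functions and the Nabla Operator}

This material is needed only in Section~\ref{sec:final}. In plethystic notation,
$$C_aF[X]=(-1/q)^{a-1}\,F\Bigl[X-\frac{1-1/q}{z}\Bigr]\sum_{j\ge0}z^jh_j[X]\,\Big|_{z^a},$$
and $C_c=C_{c_1}\cdots C_{c_\ell}$. The functions $C_\mu1$, for partitions $\mu$, form a basis of the symmetric functions over $\mathbb Q(q)$, and
\begin{equation}\label{eq:C}
C_aC_b-qC_{a-1}C_{b+1}=qC_bC_a-C_{b+1}C_{a-1};
\end{equation}
see \cite{HMZ}. The Bergeron--Garsia operator $\nabla$ is linear and invertible over $\mathbb Q(q,t)$.

\begin{theorem}[Carlsson--Mellit \cite{CM}]\label{thm:CM}
If $m=n=1$, then $\nabla C_c1=\sum_\tau\C^\tau_c$.
\end{theorem}

\section{Changes in Dinv}\label{sec:dinv}

We now follow $\inv$ as one strand slides past another. In this section and the next, $a$ and $b$ are arbitrary positive integers. Let $\Pa(a,b)$ be the set of pairs $x=(u,v)$ of strands of sizes $a$ and $b$, and write $\inv(x)=\inv(uv)$. For $s\in\mathbb Z$ define
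\begin{align*}
\alpha_s(x)&=\#\{j:u_{sn+j}>v_j\}-\#\{j:u_{sn+j+1}>v_j+m\},\\
\beta_s(x)&=\#\{j:v_j>u_{sn+j}\}-\#\{j:v_{j+1}>u_{sn+j}+m\},\\
I_s(x)&=\inv(u)+\inv(v)+\sum_{p<s}\alpha_p(x)+\sum_{p\ge s}\beta_p(x).
\end{align*}
In each count, $j$ runs over the integers for which both letters exist. The \textbf{picture of $x$ at offset $s$} has $u_i$ in row $i$ and $v_j$ in row $sn+j$. It does not record which strand owns which letter. Let $B_s(x)$ be the $\inv$ of this picture.

\begin{lemma}\label{lem:I}
We have $I_a(x)=\inv(x)$, and for every $s$
$$I_{s+1}=B_s+\alpha_s,\qquad I_s=B_s+\beta_s.$$
\end{lemma}

\begin{proof}
In $B_s$, the pairs within one strand contribute $\inv(u)+\inv(v)$. The pairs whose first member is in $u$ and second in $v$ contribute $\sum_{p<s}\alpha_p$. The remaining pairs contribute $\sum_{p>s}\beta_p$. This proves the displayed formulas. The picture at offset $a$ is the word $uv$, and $\beta_a=0$ because the root $v_1$ is less than $u_{an}+m$.
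\end{proof}

\begin{definition}
Let $0\le s<a$, and consider the picture at offset $s$.
\begin{itemize}
\item A row is \textbf{shared} if it holds two letters. The letters above the last shared row form the \textbf{tail}.
\item A shared row $h$ is \textbf{tight} if $z>y+m$ for some letter $y$ in row $h$ and some letter $z$ in row $h+1$.
\item Cut the sequence of shared rows after each row that is not tight. The resulting intervals are the \textbf{bubbles}.
\item The last bubble is \textbf{anchored} if its last row is tight. No other bubble is anchored.
\end{itemize}
These notions depend only on the picture. A bubble is a \textbf{$u$-bubble} if $u$ has the strictly larger letter in each of its rows; $v$-bubbles are defined likewise.
\end{definition}

\begin{lemma}\label{lem:bubbles}
Every bubble is a $u$-bubble, a $v$-bubble, or a single row that is not tight and holds two equal letters. In an anchored bubble, the larger letters belong to the strand that owns the tail. Moreover, $\alpha_s$ is the number of unanchored $u$-bubbles and $\beta_s$ is the number of unanchored $v$-bubbles.
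\end{lemma}

\begin{proof}
Let row $h$ be tight, with $z>y+m$ as in the definition. The letter before $z$ in its strand lies in row $h$ and is at least $z-m>y$. Hence $y$ belongs to the other strand. The letter after $y$, if there is one, is at most $y+m<z$. So the strand of $z$ has the larger letter in row $h$, and it either has the larger letter in row $h+1$ or owns the tail. This proves the first two claims.

It also shows that the second count in $\alpha_s$ is the number of tight rows in which $u$ is larger. Thus $\alpha_s$ counts the shared rows that are not tight and in which $u$ is larger. These are the last rows of the unanchored $u$-bubbles. The same argument applies to $\beta_s$, where $j=0$ contributes nothing because $v_1$ is a root.
\end{proof}

\begin{example}\label{ex:bubbles}
For $x=(012123,\,0121)$ and $s=1$, the bubbles lie between the bars:
$$\begin{array}{cc|cc|c|c|c}u:&0&1&2&1&2&3\\ v:&&0&1&2&1&\end{array}$$
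They are a $u$-bubble, a $v$-bubble and an anchored $u$-bubble. So $\alpha_1=\beta_1=1$.
\end{example}

If $s\ge1$, the first bubble is a $u$-bubble, since $v_1$ is a root and $u_{sn+1}$ is not.

\begin{definition}
The pair $x$ is \textbf{nested at $s$} if $s\ge1$ and its first bubble is anchored. By Lemma~\ref{lem:bubbles}, this is equivalent to
\begin{equation}\label{eq:nested}
1\le s<a-b\qquad\text{and}\qquad u_{sn+j+1}>v_j+m\quad(1\le j\le bn).
\end{equation}
\end{definition}

\section{Two Easy Maps}

To \textbf{switch} a bubble is to exchange the letters of $u$ and $v$ in all its rows. Both of our maps switch some bubbles and leave the picture at offset $s$ unchanged.

\begin{definition}
For $1\le s<a$, the \textbf{flip} $\sigma_s$ switches every unanchored bubble other than the first.

For $0\le s<a$ and $x$ not nested at $s$, the \textbf{tail exchange} $\theta_s$ gives the tail to the other strand and switches the anchored bubble, if there is one.
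\end{definition}

Both maps produce pairs of strands. Indeed, they make new connections only just above a shared row that is not tight, and there any letter of the next row may follow either letter. Letters keep their rows, so the congruences are preserved. Finally, the first bubble is switched only when $s=0$, and then its first row holds both roots.

\begin{example}
In Example~\ref{ex:bubbles}, $\sigma_1x=(012223,\,0111)$ and $\theta_1x=(01211,\,01223)$.
\end{example}

\begin{lemma}\label{lem:flip}
The flip $\sigma_s$ is an involution of $\Pa(a,b)$ that preserves nestedness at $s$. If $x$ is nested at $s$, then $I_{s+1}(x)=I_s(x)=B_s(x)$. Otherwise
$$I_{s+1}(\sigma_sx)=I_s(x)+1.$$
\end{lemma}

\begin{proof}
The picture is unchanged, and with it the bubbles and $B_s$. A nested pair has no unanchored bubble, so $\alpha_s=\beta_s=0$. For any other pair, the unanchored $u$-bubbles of $\sigma_sx$ are the first bubble and the unanchored $v$-bubbles of $x$. Hence $\alpha_s(\sigma_sx)=1+\beta_s(x)$. Now apply Lemma~\ref{lem:I}.
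\end{proof}

\begin{lemma}\label{lem:tail}
The map $\theta_s$ is a bijection from the pairs in $\Pa(a,b)$ not nested at $s$ to the pairs in $\Pa(b+s,a-s)$ not nested at $s$. Its inverse is again $\theta_s$, and it preserves $I_s$ and $I_{s+1}$.
\end{lemma}

\begin{proof}
The two strands trade their last rows, which are $an$ and $(b+s)n$. The picture and the unanchored bubbles are untouched, so $B_s$, $\alpha_s$ and $\beta_s$ are unchanged. A second application undoes the first.
\end{proof}

\section{The Sliding Map}

Now let $1\le b<a$ and $d=a-b$. For $0\le s\le d$, let $\Pa_s$ be the set of pairs in $\Pa(a,b)$ that are not nested at $s$. By \eqref{eq:nested}, $\Pa_0=\Pa_d=\Pa(a,b)$. On $\Pa_s$ define
$$\Gamma_s=\sigma_{s+b-1}\circ\cdots\circ\sigma_{s+1}\circ\theta_s,$$
with no flips when $b=1$. This map exchanges tails and then slides the second strand up until the two no longer overlap.

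\begin{lemma}\label{lem:gamma}
$\Gamma_s$ is a bijection from $\Pa_s$ to $\Pa(b+s,a-s)$, and
$$\inv(\Gamma_sx)=I_{s+1}(x)+b-1.$$
\end{lemma}

\begin{proof}
A pair in $\Pa(b+s,a-s)$ can be nested at $p$ only if $p<2s-d$. Since $s\le d$, it is not nested at any $p\ge s$. So $\theta_s$ maps $\Pa_s$ bijectively onto $\Pa(b+s,a-s)$, preserving $I_{s+1}$. Each of the $b-1$ flips is a bijection to which the displayed formula of Lemma~\ref{lem:flip} applies. Thus $I_{s+b}(\Gamma_sx)=I_{s+1}(x)+b-1$. The left side is $\inv(\Gamma_sx)$ by Lemma~\ref{lem:I}.
\end{proof}

Keep the sum $a+b$ fixed, and put
$$\D_b=\bigcup_{s=0}^{d-1}\Pa(b+s,a-s),\qquad \R_b=\bigcup_{s=1}^{d}\Pa(b+s,a-s).$$

\begin{procedure}\label{proc:phi}
Let $y\in\Pa(b+s,a-s)$ with $0\le s<d$.
\begin{enumerate}
\item Compute $x=\Gamma_s^{-1}(y)$.
\item Find the least $s'>s$ at which $x$ is not nested. Note that $s'\le d$.
\item Set $\Phi_b(y)=\Gamma_{s'}(\sigma_{s'}x)$.
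\end{enumerate}
\end{procedure}

\begin{lemma}\label{lem:phi}
$\Phi_b$ is a bijection from $\D_b$ to $\R_b$. It preserves the multiset of letters, raises $\inv$ by one, and strictly increases the size of the first strand.
\end{lemma}

\begin{proof}
The encoding $y=\Gamma_sx$ identifies $\D_b$ with $\{(x,s):x\in\Pa_s,\ s<d\}$. The encoding $z=\Gamma_{s'}\sigma_{s'}x$ identifies $\R_b$ with $\{(x,s'):x\in\Pa_{s'},\ s'>0\}$. For each $x$ the set $\{s:x\in\Pa_s\}$ contains $0$ and $d$, and $\Phi_b$ sends each of its elements other than $d$ to the next one. So $\Phi_b$ is a bijection, and the first size grows from $b+s$ to $b+s'$. Every step only rearranges letters.

The pair $x$ is nested at $s+1,\dots,s'-1$, so $I_{s'}(x)=I_{s+1}(x)$ by Lemma~\ref{lem:flip}. Lemmas~\ref{lem:flip} and~\ref{lem:gamma} now give
\[\inv(\Phi_by)=I_{s'+1}(\sigma_{s'}x)+b-1=I_{s+1}(x)+b=\inv(y)+1.\qedhere\]
\end{proof}

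\begin{example}
Let $a=6$, $b=4$ and $y=(01212,\,01123)$, so that $s=1$ and $\inv(y)=7$. Then $x$ is the pair of Example~\ref{ex:bubbles} and $s'=2$. We find $\Phi_4(y)=(012121,\,0123)$, whose $\inv$ is $8$.
\end{example}

\section{The Remaining Map}\label{sec:f}

If $d\ge3$, the same construction for the sizes $(a-1,b+1)$ gives a bijection $\Phi_{b+1}:\D_{b+1}\to\R_{b+1}$. If $d\le2$, let these two sets be empty. In either case $\D_{b+1}\subseteq\D_b$, $\R_{b+1}\subseteq\R_b$, and
\begin{align*}
\D_b\setminus\D_{b+1}&=\Pa(b,a)\cup\Pa(a-1,b+1),\\
\R_b\setminus\R_{b+1}&=\Pa(a,b)\cup\Pa(b+1,a-1).
\end{align*}
We obtain $f$ by cancelling $\Phi_{b+1}$ from $\Phi_b$.

\begin{procedure}\label{proc:f}
Let $PF\in\A_{b,a}\cup\A_{a-1,b+1}$.
\begin{enumerate}
\item Encode $PF$ as $(w,\pi)$, and let $y$ be the pair of strands of $w$ between those of $c'$ and those of $c''$.
\item Set $z=\Phi_b(y)$.
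\item While $z\in\R_{b+1}$, replace $z$ by $\Phi_b(\Phi_{b+1}^{-1}(z))$.
\item Replace $y$ by $z$ in $w$, keep $\pi$, and let $f(PF)$ be the corresponding parking function.
\end{enumerate}
\end{procedure}

\begin{example}
For $a=4$, $b=1$ and $y=(0,\,0121)$, the procedure runs
$$(0,\,0121)\xrightarrow{\Phi_1}(012,\,01)\xrightarrow{\Phi_2^{-1}}(01,\,012)\xrightarrow{\Phi_1}(0112,\,0).$$
The values of $\inv$ are $1,2,1,2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the multiset of letters of $y$, so that all sets are finite. The map $\Phi_{b+1}^{-1}\Phi_b$ is a partially defined injection of $\D_b$ into itself. Its image is $\D_{b+1}$, and it is undefined exactly on $\Phi_b^{-1}(\R_b\setminus\R_{b+1})$. Its graph is therefore a disjoint union of cycles and of paths that match $\D_b\setminus\D_{b+1}$ with $\Phi_b^{-1}(\R_b\setminus\R_{b+1})$. So the loop ends, and $y\mapsto z$ is a bijection from $\D_b\setminus\D_{b+1}$ to $\R_b\setminus\R_{b+1}$. By Lemma~\ref{lem:words}, $f$ is a bijection satisfying (ii).

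We apply $\Phi_b$ once more often than $\Phi_{b+1}^{-1}$, so $\inv(z)=\inv(y)+1$. The letters move only within one factor of $w$, and their positions modulo $n$ are fixed by their diagonals. Hence the terms of $\inv(w)$ that involve any other strand are unchanged. Lemma~\ref{lem:words} gives (i).

Finally, $\Phi_b$ increases the first size. If $y\in\Pa(a-1,b+1)$, then $\Phi_b(y)\in\Pa(a,b)$ and the loop is not entered. If $z\in\Pa(b+1,a-1)$, then $\Phi_b^{-1}(z)\in\Pa(b,a)$, and the procedure sends this pair directly to $z$. This is (iii).
\end{proof}

\begin{remark}
The loop is short on average. The paths in the proof are disjoint, and Lemma~\ref{lem:gamma} gives $|\D_b|\le d\,|\Pa(a,b)|=d\,|\Pa(b,a)|$ for each multiset of letters. So on each set $\A_{b,a}(\tau)$ the procedure calls $\Phi_b$ at most $a-b$ times on average. Each call takes $O(a)$ passes through the two strands.
\end{remark}

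\section{Sliding Several Strands}

The same two maps control any number of strands.

\begin{definition}
A \textbf{frame} is a list of intervals $[p_i,p_i']$ with integer endpoints $p_i<p'_i$ and $p_1<\dots<p_\ell$, such that for $i<j$ either $p_i'\le p_j$ or $p'_j<p'_i$. A \textbf{filling} puts a strand in rows $p_in+1,\dots,p_i'n$ for each $i$, so that any two strands that share a row are nested at their offset. Its $\inv$ is that of the whole picture.
\end{definition}

\begin{lemma}\label{lem:frame}
For each frame there are $\gamma_c\in\mathbb Z[q,q^{-1}]$, independent of $m$, $n$ and $\tau$, such that the sum of $q^{\inv}$ over the fillings with the letters of $\tau$ equals $\sum_c\gamma_cF^\tau_c$.
\end{lemma}

\begin{proof}
Call a quantity \emph{universal} if it has an expansion of this kind.

\emph{Step 1.} Let $\xi\in\mathbb R^\ell$, with no two coordinates differing by an integer. Let $Z(\xi,c)$ be the sum of $q^E$ over all tuples $(u^1,\dots,u^\ell)$ of strands with sizes $c$ and with the letters of $\tau$, where
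$$E=\sum_i\inv(u^i)+\sum_{i\ne j}\ \sum_{s<\xi_j-\xi_i}\alpha_s(u^i,u^j).$$
We claim that $Z(\xi,c)$ is universal. It equals $F^\tau_c$ when $\xi_1\ll\dots\ll\xi_\ell$, so it suffices to cross one wall $\xi_j-\xi_i=s$ at a time. We may assume $s\ge0$.

Let $x=(u^i,u^j)$ have sizes $(a,b)$. Since $\beta_p(u,v)=\alpha_{-p}(v,u)$, the exponents on the two sides of the wall are $I_{s+1}(x)+E'$ and $I_s(x)+E'$, where $E'$ collects the terms involving another strand. On the wall, a letter of $u^i$ and a letter of $u^j$ in the same row at offset $s$ are compared with the same letters of any third strand. So $E'$ depends on $x$ only through its picture at offset $s$. Write $Z^+$ and $Z^-$ for the two sums.
\begin{itemize}
\item If $s\ge a$, then $\alpha_s=\beta_s=0$ and $Z^+(c)=Z^-(c)$.
\item If $s=0$, switching all unanchored bubbles exchanges $\alpha_0$ and $\beta_0$, so $Z^+(c)=Z^-(c)$.
\item If $1\le s<a$ and $s\ge a-b$, then $Z^+(c)=qZ^-(c)$ by Lemma~\ref{lem:flip}.
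\item If $1\le s<a-b$, then $Z^+(c)=Z^-(c)+(q-1)Z^-(\tilde c)$ by Lemmas~\ref{lem:flip} and~\ref{lem:tail}. Here $\tilde c$ has $(b+s,a-s)$ in place of $(a,b)$, and it falls under the previous case.
\end{itemize}
These relations are invertible over $\mathbb Z[q,q^{-1}]$, which proves the claim.

\emph{Step 2.} Take $\xi_i=p_i+i\varepsilon$ with $\varepsilon>0$ small, and start $u^i$ in row $p_in+1$. By Lemma~\ref{lem:I}, $E$ is the $\inv$ of the whole picture plus $\sum_{i<j}\alpha_{p_j-p_i}(u^i,u^j)$. The ends $p'_i$ are distinct. Form the universal sum
$$\sum_\omega\operatorname{sgn}(\omega)\,Z\bigl(\xi,\,[p'_{\omega(1)}-p_1,\dots,p'_{\omega(\ell)}-p_\ell]\bigr)$$
over the permutations $\omega$ that make all sizes positive.

Call a row \emph{loose} if it is shared and not tight for some two strands. If no row is loose, any two strands that share a row are nested. Starts and ends are then matched like parentheses, so $\omega$ is the identity. Such tuples are exactly the fillings, and they have $E=\inv$. We cancel all the other tuples.

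Let $h$ be the highest loose row. List the successors of the $l$ letters in row $h$, using $-\infty$ when a strand ends there. They are distinct, because the ends are distinct and row $h+1$ is not loose. Write them as $z_1>\dots>z_l$. Let $Y_j$ be the set of entries $y$ of row $h$ with $z_j\le y+m$, so that $\emptyset\ne Y_1\subseteq\dots\subseteq Y_l$.

Suppose that all these inclusions were strict. Then $|Y_j|=j$, and by induction $z_j$ follows the one entry of $Y_j$ that is in no earlier set. No $z_i$ with $i<j$ could follow that entry, so row $h$ would not be loose. Hence there is a least $j$ with $Y_j=Y_{j+1}$. Exchange the two tails that begin with $z_j$ and $z_{j+1}$.

This exchange preserves the picture, $h$ and $j$, so it is a sign-reversing involution. By the proof of Lemma~\ref{lem:bubbles}, each $\alpha$ term counts the shared rows in which the earlier strand has the larger letter and its successor could follow the smaller one. Rows above $h$ contribute nothing before or after the exchange. Rows below $h$ are unaffected. Row $h$ contributes the same amount because $Y_j=Y_{j+1}$. So $E$ is preserved.
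\end{proof}

\section{Final Results and Applications}\label{sec:final}

\subsection{Schur Functions of Every Shape}

Let $\lambda$ be a partition of $k$ with conjugate $\lambda'$ and Durfee square of side $\delta$.

\begin{definition}
A \textbf{$\lambda$-nest} is a sequence $w^1,\dots,w^\delta$ of concatenations of strands such that
\begin{itemize}
\item $w^i$ occupies rows $(i-\lambda_i)n+1,\dots,(\lambda'_i-i+1)n$, and its first strand has size greater than $\lambda_i-i$;
\item for each row $h$ of $w^{i+1}$, the letter of $w^i$ in row $h+1$ exceeds the letter of $w^{i+1}$ in row $h$ by more than $m$.
\end{itemize}
Put $\nu(\lambda)=\sum_{i\le\delta}(i-1)(\lambda_i+\lambda_i'-2i+1)$. Let $N^\tau_\lambda$ be the sum of $q^{\nu(\lambda)+\inv}$ over the $\lambda$-nests with the letters of $\tau$.
\end{definition}

\begin{theorem}[Loehr--Warrington formula \cite{LW,BHMPS}]\label{thm:LW}
If $m=n=1$, then
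$$\nabla s_\lambda=(-q)^{\adj(\lambda)}\sum_\tau W(\tau)N^\tau_\lambda.$$
\end{theorem}

Here the formula is written with standardized labels. A $\lambda$-nest together with an order $\pi$ is a family of nested Dyck paths of \cite{LW}, labeled by $1,\dots,k$. The exponent of $q$ there is $\adj(\lambda)+\tdinv$ plus the number of pairs of coincident north steps. Since $\nu(\lambda)$ counts all pairs of steps in a common row, \eqref{eq:tdinv} shows that this exponent is $\adj(\lambda)+\nu(\lambda)+\inv+e(\tau,\pi)$.

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Define $L_\tau(C_\mu1)=\C^\tau_\mu$ for partitions $\mu$. If $c$ has adjacent parts $b<a$ in that order, then \eqref{eq:C} expresses $C_c1$ through lexicographically larger compositions. By Theorem~\ref{thm:main}, \eqref{eq:main} expresses $\C^\tau_c$ with the same coefficients. Induction gives $L_\tau(C_c1)=\C_c^\tau$ for all $c$.

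In a $\lambda$-nest, the second condition extends to $w^i$ and $w^j$ for all $i<j$, since a letter exceeds its predecessor by at most $m$. A letter that exceeds another by more than $m$ is not a root. Together with the first condition, this shows that $w^j$ lies strictly inside the first strand of $w^i$. So cutting a nest into strands gives a filling of a frame, and every filling of that frame reassembles into a nest. By Lemma~\ref{lem:frame},
$$W(\tau)N^\tau_\lambda=\sum_c\gamma_c\,\C^\tau_c$$
for some $\gamma_c\in\mathbb Z[q,q^{-1}]$ independent of $m$, $n$ and $\tau$.

To identify this combination, take $m=n=1$ and sum over $\tau$. Theorems~\ref{thm:CM} and~\ref{thm:LW} and the invertibility of $\nabla$ give $s_\lambda=(-q)^{\adj(\lambda)}\sum_c\gamma_cC_c1$. Applying $L_\tau$ for arbitrary $m$, $n$ and $\tau$, we conclude that
\begin{equation}\label{eq:refined}
L_\tau(s_\lambda)=(-q)^{\adj(\lambda)}W(\tau)N^\tau_\lambda.
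\end{equation}
Both $W(\tau)$ and $N^\tau_\lambda$ have nonnegative coefficients.
\end{proof}

\subsection{Schur Positivity}

We recall the LLT polynomial of a tuple of skew shapes in the form of \cite{HHL}. Shapes are drawn in French notation, and the content of a cell is its row minus its column. The polynomial is the sum of $q^{\#\text{inversions}}Q_{\ides}$ over the standard fillings of the tuple. Entries $r>r'$ form an inversion if they have equal contents and $r$ is in an earlier shape, or if $r$ has content one larger and is in a later shape. We have $r\in\ides$ if $r+1$ has larger content, or has equal content and is in an earlier shape.

\begin{theorem}\label{thm:LLT}
For all $m,n,c',c''$ and $1\le b<a$, the sum of \eqref{eq:main} over $\tau$ is a sum of LLT polynomials, each multiplied by a monomial in $q^{\pm1}$ and $t$.
\end{theorem}

\begin{proof}
The sum is zero if $a=b+1$, so let $a\ge b+2$. The right side of \eqref{eq:main} is $q$ times the weight of the elements of $\A_{b,a}(\tau)$ that $f$ does not send into $\A_{b+1,a-1}$. By Procedure~\ref{proc:phi}, their pairs of strands are the $y=\Gamma_0x$ with $x=(u,v)$ nested at $1$. For these, $\inv(y)=B_1(x)+b-1$.

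Replace $y$ by the picture of $x$ at offset $1$, move the later strands down $bn$ rows, and restore the cars using $\pi$. We obtain a labeled main path of composition $[c',a,c'']$ and a labeled path $v$. By \eqref{eq:compare} and \eqref{eq:nested}, the labelings that occur are those satisfying two conditions. Cars increase up each vertical segment of either path. For each step of $v$, say in row $h$, the step of $u$ in row $h+1$ has a smaller abscissa, or the same abscissa and a smaller car.

Fix the two unlabeled paths. This fixes the area, and by Lemma~\ref{lem:words} and \eqref{eq:tdinv} it fixes the difference between $\dinv(PF)$ and the $\tdinv$ of the labeled picture. Form one shape for each abscissa $X$. A step on diagonal $g$ gives a cell of content $\lfloor g/m\rfloor$, in column $1$ for the main path and in column $2$ for $v$. Thus a step of $u$ in row $h+1$ gives the cell just left of that of a step of $v$ in row $h$ with the same abscissa.

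Suppose that $v$ occupies rows $h_0,\dots,h_1$ at abscissa $X$. Then $u$ is weakly left of $X$ in row $h_1+1$. It is strictly left of $X$ in row $h_0$, either by the condition for row $h_0-1$ or because $v$ has its root in row $h_0$. So the top and bottom of column $1$, if it is nonempty, are weakly above those of column $2$. The shape is therefore skew, and the allowed labelings are exactly the standard fillings.

Order the shapes by decreasing value of $g\bmod m$, and then by decreasing abscissa. The inversions are now exactly the pairs counted by $\tdinv$, and the two definitions of $\ides$ agree.
\end{proof}

LLT polynomials are Schur positive by the preprint of Grojnowski and Haiman \cite{GH}. With Theorem~\ref{thm:CM}, it follows that
$$\nabla\, C_{c'}\,(C_aC_b-q\,C_{a-1}C_{b+1})\,C_{c''}1$$
is Schur positive for all $c'$, $c''$ and $1\le b<a$. The case of empty $c'$ and $c''$ is already contained in \cite{BHMPS}.

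One question about $f$ is left open. The map $\Phi_b$, and hence each injection in (iii), runs in polynomial time on every input. For the loop in Procedure~\ref{proc:f} we have proved a polynomial bound only on average, and we do not know whether one holds in the worst case.

\end{document}
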